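# A two-sided Backelin–West–Xin theorem for partially ordered patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Backelin–West–Xin produces Wilf-equivalences by changing a block in a corner of a pattern. We extend it to blocks in the interior of a partially ordered pattern (POP). Suppose that a monotone chain lies above an arbitrary POP on its left and an arbitrary POP on its right, with no relations between the two sides. We show that the Wilf class is preserved by reversing the chain, by making a shape-Wilf-equivalent substitution on either side, and by moving an otherwise unrelated lower element across the chain. The same holds with a claw whose centre is its least element, or an antichain, in place of the chain. A special case proves the conjecture of Bean–Nadeau–Pantone–Ulfarsson that $\{13452,23451\}$ and $\{12345,12354\}$ are Wilf-equivalent.

**Keywords:** pattern avoidance, partially ordered pattern, Wilf-equivalence, shape-Wilf-equivalence, stack polyomino.

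**AMS Subject Classifications:** 05A05, 05A15, 05A19

## 1. Introduction

Write $\mathcal S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, so that $\mathcal S_0$ consists of the empty permutation. A word of distinct integers *contains* a set $P$ of patterns if one of its subsequences, called an *occurrence*, is order isomorphic to a member of $P$. Otherwise it *avoids* $P$. All sets of patterns below are nonempty and, apart from $\mathcal S_0$, consist of nonempty patterns. A single pattern is identified with a one-element set, and $P^r$ is the set of reverses of the members of $P$.

Let $\mathcal S_n(P)$ be the set of permutations in $\mathcal S_n$ avoiding $P$. The sets $P$ and $Q$ are *Wilf-equivalent*, written $P\sim Q$, if $|\mathcal S_n(P)|=|\mathcal S_n(Q)|$ for all $n$.

The main tool for proving such equivalences comes from fillings of diagrams. We number rows from the top and columns from the left. A *transversal* of a diagram with $n$ rows and $n$ columns is a permutation $\pi\in\mathcal S_n$ for which every square $(\pi_j,j)$ belongs to the diagram. An occurrence in a transversal counts only if every square where one of its rows meets one of its columns belongs to the diagram. We write $P\sim_s Q$, and call the sets *shape-Wilf-equivalent*, if on every Young diagram they are avoided by equally many transversals.

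Put $I_t=12\cdots t$ and $J_t=t\cdots21$. Let $P\oplus R$ be the set of direct sums of a member of $P$ with a member of $R$.

**Theorem 1.1** (Backelin–West–Xin [1]). *For all $t\ge1$, we have $I_t\sim_s J_t$.*

**Theorem 1.2** ([1] for single patterns, Burstein–Han–Kitaev–Zhang [5] for sets). *If $P\sim_sQ$, then $P\oplus R\sim_s Q\oplus R$.*

A *partially ordered pattern* (POP) of length $k$ is a partial order $p$ on $[k]$. It stands for the set of all $\sigma\in\mathcal S_k$ such that $\sigma_x<\sigma_y$ whenever $x<_p y$. Gao–Kitaev [6] began the Wilf classification of short POPs.

Burstein–Han–Kitaev–Zhang [5] brought shape-Wilf-equivalence into this subject. They proved that the *claws* of length $k$ with one element above $k-1$ incomparable elements are all shape-Wilf-equivalent. Wang–Yan [15] proved their conjecture that the same class contains the claw in which the element $k-1$ lies below all the others. Biswas [3] treated certain sets of claws. Biswas–Shankar–Sivasubramanian [4] treated disjoint sums and extended the argument of Theorem 1.2 to POPs with isolated elements.

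The paper [5] ends with a second conjecture, which comes from computations of Bean–Nadeau–Pantone–Ulfarsson [2].

**Conjecture 1.3** ([5], Conjecture 5.2 of the arXiv version). $\{13452,23451\}\sim\{12345,12354\}$.

Theorem 1.2 does not apply here, because no symmetry of the first pair has the form $P\oplus R$. The chain $345$ has smaller entries on both sides. The purpose of this paper is to develop a replacement for Theorem 1.2 that handles such blocks, with arbitrary patterns on the two sides.

Let $A,B,\Pi$ be sets of patterns with $\Pi\ne\mathcal S_0$. Define $\langle A,\Pi,B\rangle$ to be the set of permutations $uvw$ such that

- $u$, $v$, $w$ are order isomorphic to members of $A$, $\Pi$, $B$, respectively;
- every entry of $v$ exceeds every entry of $u$ and of $w$.

No relation is imposed between $u$ and $w$. If $A,\Pi,B$ are POPs, then so is $\langle A,\Pi,B\rangle$. For example,
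$$
\langle A,\Pi,\mathcal S_0\rangle=A\oplus\Pi,\qquad
\langle \mathcal S_1,123,\mathcal S_1\rangle=\{13452,23451\}.
$$
Similarly, $A+B$ denotes the set of permutations $uw$ with $u$ and $w$ order isomorphic to members of $A$ and $B$.

For the middle block, Young diagrams are replaced by stack polyominoes. A *stack polyomino* $M$ is given by intervals
$$W_1\subseteq W_2\subseteq\cdots\subseteq W_n=[n],$$
where row $i$ occupies the columns in $W_i$. A transversal of $M$ contains $\Pi$ exactly when some occurrence, with least entry $i$ say, has all its positions in $W_i$. Let $s_M(\Pi)$ be the number of transversals of $M$ avoiding $\Pi$.

We write $\Pi\approx\Pi'$ if $s_M(\Pi)=s_M(\Pi')$ for every $M$. We call $\Pi$ *stack-invariant* if $s_M(\Pi)$ depends only on the row lengths of $M$. Let $V_{t,j}=\{\sigma\in\mathcal S_t:\sigma_j=1\}$ be the claw whose least element is $j$.

**Proposition 1.4.** *The sets $I_t$, $J_t$, $\mathcal S_t$ and $V_{t,j}$ are stack-invariant. Moreover, $I_t\approx J_t$, and $V_{t,j}\approx V_{t,j'}$ for all $j,j'\in[t]$.*

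The assertion on monotone patterns follows from the work of Rubey [11] on moon polyominoes, and the assertion on claws is the argument of [5]. We include short proofs. Our main result is the following.

**Theorem 1.5.** *Let $A$ and $B$ be arbitrary sets of patterns.*

*(i) If $\Pi\approx\Pi'$, then $\langle A,\Pi,B\rangle\sim\langle A,\Pi',B\rangle$. In particular,*
$$\langle A,I_t,B\rangle\sim\langle A,J_t,B\rangle .$$

*(ii) If $\Pi$ is stack-invariant, then*
$$\langle A+\mathcal S_1,\Pi,B\rangle\sim\langle A,\Pi,\mathcal S_1+B\rangle .$$

*(iii) For every $\Pi$, the Wilf class of $\langle A,\Pi,B\rangle$ is unchanged if $A\neq\mathcal S_0$ is replaced by $A'\ne\mathcal S_0$ with $A\sim_sA'$. It is also unchanged if $B\neq\mathcal S_0$ is replaced by $B'\neq\mathcal S_0$ with $B^r\sim_s (B')^r$.*

Part (iii) allows, for instance, the claws of Wang–Yan to be exchanged on the left side, and their reverses on the right side. Part (ii) has no counterpart in Theorem 1.2, since it moves an element from one side of the block to the other. It turns a two-sided POP into a direct sum whenever one side is an antichain. Let $\operatorname{lrmin}(\sigma)$ be the number of left-to-right minima of $\sigma$.

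**Corollary 1.6.** *Let $\Pi$ be stack-invariant. Then $\langle A,\Pi,\mathcal S_b\rangle\sim(A+\mathcal S_b)\oplus\Pi$ for every $A$ and every $b\ge0$. If $d=a+b\ge1$ and $n\ge d$, then*
$$
|\mathcal S_n(\langle \mathcal S_a,\Pi,\mathcal S_b\rangle)|=(d-1)!\sum_{\sigma\in\mathcal S_{n-d+1}(1\oplus\Pi)}d^{\operatorname{lrmin}(\sigma)} .
$$
*In particular, for every $k\ge3$,*
$$\{134\cdots k2,\ 234\cdots k1\}\sim\{1234\cdots k,\ 2134\cdots k\},$$
*and Conjecture 1.3 is true.*

Some special cases were known. With antichains on both sides, $\Pi=1$ gives the Wilf-equivalence of claws in [6]. Up to symmetry, $\Pi=\mathcal S_t$ gives the coincidence found by Mansour–Vainshtein [10] for cyclically shifted cosets of a maximal parabolic subgroup. The case $k=4$ of the last display relates two of the Schröder classes of Kremer [9].

Part (i) of Theorem 1.5 extends to POPs in which some elements are incomparable to the block. Let $p$ be a POP of length $k$ and let $z\in[k]$. Define $p[z\leftarrow\Pi]$ to be the set of permutations $uvw$ such that $|u|=z-1$, the word $v$ is order isomorphic to a member of $\Pi$, and $uxw$ is an occurrence of $p$ for every entry $x$ of $v$.

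**Theorem 1.7.** *Suppose that*

*(a) $z$ is maximal in $p$, and every element that is not maximal lies below $z$;*

*(b) no element of $\{1,\dots,z-1\}$ is comparable to an element of $\{z+1,\dots,k\}$.*

*Then $\Pi\approx\Pi'$ implies $p[z\leftarrow\Pi]\sim p[z\leftarrow\Pi']$. In particular, $p[z\leftarrow I_t]\sim p[z\leftarrow J_t]$ for all $t\ge 1$.*

Taking complements gives the corresponding results for a block below its two sides. When the block is a single element, Theorem 1.5(ii) holds on every Young diagram provided the right side is an antichain.

**Theorem 1.8.** *For every set $A$, the shape-Wilf class of $\langle A+\mathcal S_a,1,\mathcal S_b\rangle$ depends only on $a+b$.*

The case $A=\mathcal S_0$ is the theorem of [5] on claws.

These results have the following limits.

- Condition (b) cannot be dropped, since $1342\not\sim1432$.
- The hypothesis on $\Pi$ in Theorem 1.5(ii) cannot be dropped, since $\Pi=132$ would give $1243\sim2431$. These patterns have $513$ and $512$ avoiders of length six.
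- Theorem 1.8 fails for the block $12$. On the diagram $(4,4,4,3)$, the patterns $123$ and $231$ have $13$ and $12$ avoiders.

We obtain no new equivalence between two single classical patterns. Vatter [14, Question 3.5] asks whether Theorems 1.1 and 1.2, together with the Stankova–West equivalence $231\sim_s312$ [13], account for all shape-Wilf-equivalences of single patterns. That question is not settled here.

Our proofs use the idea of Backelin–West–Xin of refilling a region determined by the entries outside it. Jelínek–Mansour [7] used stack polyominoes as such regions in their study of set partitions. For Theorem 1.5(ii) we also let the region vary, and we compare the two POPs through a bijection $\Phi$ on insertion codes.

## 2. Proofs

### 2.1. Transversals of stack polyominoes

*Proof of Proposition 1.4.* Let $M$ have rows $W_1\subseteq\cdots\subseteq W_n$, and put $h_i=|W_i|-i+1$. Place the values $1,2,\dots,n$ in turn. The values less than $i$ all lie in columns of $W_i$, so $h_i$ vacant columns are available for $i$. If some $h_i\le0$, there are no transversals. We may therefore assume that every $h_i$ is positive.

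The other $h_i-1$ vacant columns of $W_i$ will hold larger values. Thus $i$ is the least entry of an occurrence of $V_{t,j}$ exactly when at least $j-1$ of these columns are on its left and at least $t-j$ are on its right. It follows that
$$s_M(V_{t,j})=\prod_{i=1}^n\min(h_i,t-1).$$
Likewise, $s_M(\mathcal S_t)=\prod_i h_i$ if all $h_i<t$, and $s_M(\mathcal S_t)=0$ otherwise. This proves the assertions on claws and antichains.

For monotone patterns we use the Robinson–Schensted correspondence, in the spirit of [8, 11]. Given a transversal, let $\tau_i$ be the pattern formed by the entries that are at least $i$ and lie in the columns $W_i$. The transversal avoids $\Pi$ if and only if every $\tau_i$ does.

Suppose that $W_{i+1}$ extends $W_i$ by $a_i$ columns on the left and $b_i$ on the right. Then $\tau_i$ arises from $\tau_{i+1}$ by deleting the first $a_i$ and the last $b_i$ entries and inserting a new least entry. The position of that entry records which vacant column was chosen for $i$. Hence every sequence of insertion positions comes from exactly one transversal.

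Consider four linear operators on formal sums of permutations. The operators $L$ and $R$ delete the first and the last entry, $U$ inserts a new least entry in all possible ways, and $E$ annihilates the permutations containing $\Pi$. Then $s_M(\Pi)$ is the sum of the coefficients of
$$
(EUL^{a_1}R^{b_1})\cdots(EUL^{a_{n-1}}R^{b_{n-1}})\,EU\,\varepsilon, \tag{2.1}
$$
where $\varepsilon$ is the empty permutation.

Replace each permutation by its recording tableau, which is the insertion tableau of its inverse. By standard properties of the correspondence [12, Chapter 3], the operators act on these tableaux as follows, up to order-preserving relabelling.

- $R$ removes the largest entry.
- $L$ removes the entry $1$ and performs a jeu de taquin slide.
- Inserting a new least entry in position $c$ amounts to column insertion of $c$.

Each operation can be undone once the square removed from or added to the shape is known. Let $v_\mu$ be the sum of all standard tableaux of shape $\mu$. We obtain
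$$
Lv_\mu=Rv_\mu=\sum_{\nu=\mu-\square}v_\nu,\qquad Uv_\mu=\sum_{\nu=\mu+\square}v_\nu .
$$
By Schensted's theorem, for $\Pi=I_t$ the operator $E$ fixes $v_\mu$ if the first row of $\mu$ is shorter than $t$, and annihilates it otherwise. For $\Pi=J_t$ the same holds with the first column.

In both cases, therefore, the sum of the coefficients of (2.1) depends only on the numbers $a_i+b_i$. Conjugating all shapes interchanges the two cases and preserves the number of standard tableaux. Hence $I_t\approx J_t$. ∎

### 2.2. Skeletons and profiles

Fix the pair $(A,B)$. A word of length $m$ has *gaps* $0,1,\dots,m$, where gap $c$ has $c$ entries on its left. A gap is *open* if the entries on its left contain $A$ and the entries on its right contain $B$. The open gaps form an interval, possibly empty.

For $\pi\in\mathcal S_n$ and $i\in[n]$, let $\pi^{<i}$ be the subsequence of entries less than $i$. Let $G_i(\pi)$ be its set of open gaps, and let $c_i$ be the gap of $\pi^{<i}$ in which $i$ lies. The *code* $(c_1,\dots,c_n)$ determines $\pi$, and every sequence with $0\le c_i<i$ is a code.

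Call the entry $i$ *inner* if $c_i\in G_i(\pi)$, and *outer* otherwise. The *skeleton* of $\pi$ is its subsequence of outer entries. If the inner entries are $i_1<\cdots<i_N$, the *profile* of $\pi$ is
$$
\mathbf w(\pi)=(w_1,\dots,w_N),\qquad w_j=|G_{i_j}(\pi)|.
$$

**Lemma 2.1.** *If the entries less than $i$ in some prefix of $\pi$ contain $A$, then so do the outer entries less than $i$ in that prefix. The same holds for suffixes and $B$.*

*Proof.* Choose such an occurrence of $A$ ending as far to the left as possible. Suppose that it uses an inner entry $x$. Then there is an occurrence of $A$ to the left of $x$ whose entries are less than $x$, and hence less than $i$. This contradicts the choice. The argument for $B$ is symmetric. ∎

Let $\kappa$ be the skeleton of some permutation in $\mathcal S_n$, and let $i_1<\cdots<i_N$ be the values missing from $\kappa$. Let $H_j$ be the set of gaps of $\kappa$ for which the entries less than $i_j$ on the left contain $A$, and those on the right contain $B$. The sets $H_1\subseteq\cdots\subseteq H_N$ are intervals, and they are nonempty by Lemma 2.1.

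**Lemma 2.2.** *The permutations in $\mathcal S_n$ with skeleton $\kappa$ are exactly those obtained by inserting the missing values so that each $i_j$ lies in a gap belonging to $H_j$. All of them have the profile*
$$w_j=|H_j|+j-1\qquad(1\le j\le N),$$
*and there are $w_1\cdots w_N$ of them. Such a permutation contains $\langle A,\Pi,B\rangle$ if and only if, for some $j$, its inner entries in the gaps $H_j$ include an occurrence of $\Pi$ with least entry $i_j$.*

*Proof.* If $\pi$ has skeleton $\kappa$, then $i_j$ lies in a gap of $H_j$ by Lemma 2.1.

Conversely, let $\pi'$ be obtained by such an insertion. Each $i_j$ is inner in $\pi'$, so all outer entries of $\pi'$ belong to $\kappa$. Suppose that an entry of $\kappa$ is inner in $\pi'$. By Lemma 2.1, the required occurrences of $A$ and $B$ can be found within $\kappa$. That entry is then inner in every permutation having $\kappa$ as a subsequence, which is impossible. Hence $\pi'$ has skeleton $\kappa$.

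Write $\kappa=xuy$, where $x$ is the shortest prefix whose entries less than $i_j$ contain $A$, and $y$ is the shortest suffix whose entries less than $i_j$ contain $B$. Then $|H_j|=|u|+1$. Every entry of $u$ is less than $i_j$, since a larger one would be inner.

By Lemma 2.1, the open gaps of $\pi^{<i_j}$ are those between $x$ and $y$. The entries of $\pi^{<i_j}$ in this range are the entries of $u$ together with $i_1,\dots,i_{j-1}$. This gives the formula for $w_j$. When the missing values are inserted in increasing order, there are $w_j$ choices for $i_j$.

Finally, in an occurrence of $\langle A,\Pi,B\rangle$ every entry of the middle block is inner. If its least entry is $i_j$, then Lemma 2.1 puts the whole block in the gaps $H_j$. The converse follows from the definition of $H_j$. ∎

*Proof of Theorem 1.5(i).* Fix a skeleton $\kappa$. If $N=0$, it belongs to a single permutation, which avoids $\langle A,\Pi,B\rangle$ for every $\Pi$.

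If $N\ge1$, fix also the number $e_g$ of inner entries in each gap $g\in H_N$. Number the positions of the inner entries $1,\dots,N$ from left to right, and let $W_j$ consist of those that lie in the gaps $H_j$. These intervals define a stack polyomino $M(\kappa,e)$ with
$$
|W_j|=\sum_{g\in H_j}e_g. \tag{2.2}
$$
Replace $i_j$ by $j$. By Lemma 2.2, this identifies the permutations having the data $(\kappa,e)$ with the transversals of $M(\kappa,e)$. Those avoiding $\langle A,\Pi,B\rangle$ correspond to the transversals avoiding $\Pi$. Therefore the number of avoiders with skeleton $\kappa$ is
$$
\sum_e s_{M(\kappa,e)}(\Pi), \tag{2.3}
$$
where $e$ runs over all families of nonnegative integers indexed by $H_N$ with sum $N$. The polyominoes do not depend on $\Pi$. Summing over $\kappa$ proves (i), and the special case follows from Proposition 1.4. ∎

The next lemma shows that a stack-invariant block is affected by its two sides only through the profile.

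**Lemma 2.3.** *Let $\Pi$ be stack-invariant. There is a function $f_\Pi$, independent of $A$, $B$ and $n$, with the following property. Among the permutations with a given skeleton, the proportion avoiding $\langle A,\Pi,B\rangle$ is $f_\Pi(\mathbf w)$, where $\mathbf w$ is their common profile. Consequently,*
$$
|\mathcal S_n(\langle A,\Pi,B\rangle)|=\sum_{\pi\in\mathcal S_n}f_\Pi(\mathbf w(\pi)). \tag{2.4}
$$

*Proof.* For the empty profile take $f_\Pi=1$. Otherwise put $d_j=|H_j|=w_j-j+1$. List the gaps of $H_N$ in an order in which each $H_j$ is an initial segment, and index $e$ accordingly. By (2.2), the row lengths of $M(\kappa,e)$ are
$$e_1+\cdots+e_{d_1},\quad\dots,\quad e_1+\cdots+e_{d_N}.$$
Since $\Pi$ is stack-invariant, the sum (2.3) depends only on $d_1,\dots,d_N$, and hence only on $\mathbf w$. Define $f_\Pi(\mathbf w)$ to be this sum divided by $w_1\cdots w_N$. The assertions now follow from Lemma 2.2. ∎

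### 2.3. The map $\Phi$

By (2.4), part (ii) of Theorem 1.5 will follow if the pairs $(A+\mathcal S_1,B)$ and $(A,\mathcal S_1+B)$ give the same distribution of profiles. We prove this with a bijection of $\mathcal S_n$. The notation $G_i(\pi)$ continues to refer to the pair $(A,B)$.

**Lemma 2.4.** *Let $\pi,\pi'\in\mathcal S_n$ have codes $c,c'$. Suppose that for every $i$, either $c_i=c_i'$ or both $c_i$ and $c'_i$ belong to $G_i(\pi)$. Then $G_i(\pi')=G_i(\pi)$ for every $i$.*

*Proof.* The words $\pi^{<i}$ and $(\pi')^{<i}$ are equal up to and including the first $i$ for which $G_i(\pi)$ is nonempty. We claim that from then on they have the forms
$$xuy\qquad\text{and}\qquad xu'y,$$
where, in both words, $x$ is the shortest prefix containing $A$ and $y$ is the shortest suffix containing $B$. The claim implies the lemma, because the open gaps are those between $x$ and $y$.

Assume the claim for $i$. If $i$ is inserted into an open gap in both words, only $u$ and $u'$ change. Otherwise it is inserted into the same gap in both words, and that gap precedes the last entry of $x$ or follows the first entry of $y$.

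In the first case the enlarged word $x$ still contains $A$. Its shortest prefix containing $A$ is the new $x$ for both words, while $y$ is unchanged. The second case is symmetric. This proves the claim for $i+1$. ∎

**The map $\Phi:\mathcal S_n\to\mathcal S_n$.** If $\pi$ has code $c$, let $\Phi(\pi)$ be the permutation with code
$$
c'_i=\begin{cases}
c_i,&c_i\notin G_i(\pi),\\
\max G_i(\pi),&c_i=\min G_i(\pi),\\
c_i-1,&\text{otherwise.}
\end{cases}
$$
Thus $\Phi$ rotates the open gaps by one step at every stage. Lemma 2.4 gives $G_i(\Phi(\pi))=G_i(\pi)$ for all $i$. Rotating in the opposite direction therefore recovers $\pi$, so $\Phi$ is a bijection.

For example, take $A=\mathcal S_1$ and $B=\mathcal S_0$, so that $G_i=\{1,\dots,i-1\}$. The permutation $24153$ has code $(0,0,2,1,3)$. Its image has code $(0,0,1,3,2)$ and equals $23514$. The first permutation has profile $(1,3)$ for the pair $(\mathcal S_2,\mathcal S_0)$, and the second has profile $(1,3)$ for the pair $(\mathcal S_1,\mathcal S_1)$.

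*Proof of Theorem 1.5(ii).* For the pair $(A+\mathcal S_1,B)$, the open gaps of $\pi^{<i}$ are those of $G_i(\pi)$ other than the first. For the pair $(A,\mathcal S_1+B)$, the open gaps of $\Phi(\pi)^{<i}$ are those of $G_i(\pi)$ other than the last.

These two sets have the same size. By the definition of $\Phi$, the number $c_i$ belongs to the former exactly when $c_i'$ belongs to the latter. Hence the profile of $\pi$ for $(A+\mathcal S_1,B)$ equals the profile of $\Phi(\pi)$ for $(A,\mathcal S_1+B)$. Since $\Phi$ is a bijection, the result follows from (2.4). ∎

*Proof of Corollary 1.6.* The operation $+$ is associative and $\mathcal S_a+\mathcal S_b=\mathcal S_{a+b}$. Applying Theorem 1.5(ii) $b$ times gives the first assertion.

It is therefore enough to prove the formula for the pair $(\mathcal S_d,\mathcal S_0)$. For this pair the entries $1,\dots,d$ are outer. For $i>d$, the word $\pi^{<i}$ has $i-d$ open gaps, preceded by $d$ gaps that are not open.

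Send $\pi\in\mathcal S_n$ to the permutation $\sigma\in\mathcal S_{n-d+1}$ with code
$$
\bigl(0,\ \max(c_{d+1}-d+1,0),\ \dots,\ \max(c_n-d+1,0)\bigr).
$$
The profile of $\pi$ equals the profile of $\sigma$ for the pair $(\mathcal S_1,\mathcal S_0)$, whose outer entries are the left-to-right minima. Each $\sigma$ has $d!\,d^{\operatorname{lrmin}(\sigma)-1}$ preimages. Thus (2.4) gives
$$
|\mathcal S_n(\mathcal S_d\oplus\Pi)|=(d-1)!\sum_{\sigma\in\mathcal S_{n-d+1}}d^{\operatorname{lrmin}(\sigma)}f_\Pi(\mathbf w(\sigma)).
$$
The statistic $\operatorname{lrmin}$ is constant on permutations with a given skeleton. By Lemma 2.3 we may replace $f_\Pi(\mathbf w(\sigma))$ by the indicator that $\sigma$ avoids $1\oplus\Pi$. This proves the formula.

The equivalence of pairs is the case $A=\mathcal S_1$, $b=1$ and $\Pi=I_{k-2}$. For $k=5$ it reads $\{13452,23451\}\sim\{12345,21345\}$. The reverse-complement of the last pair is $\{12345,12354\}$, which proves Conjecture 1.3. ∎

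For $d=2$ and $\Pi=123$, the formula gives $118$ and $672$ at $n=5$ and $n=6$. These agree with the known values for $\{12345,12354\}$ (OEIS A224295).

### 2.4. Changing the sides

*Proof of Theorem 1.5(iii).* The reverse of $\langle A,\Pi,B\rangle$ is $\langle B^r,\Pi^r,A^r\rangle$, so it suffices to treat the left side.

Let $\pi\in\mathcal S_n$ and $x\in[n]$. Consider the occurrences $vw$ of $\langle\mathcal S_0,\Pi,B\rangle$ to the right of position $x$, where $v$ is the block corresponding to $\Pi$. Let $h(x)$ be the largest value of $\min v$ among them, with $h(x)=0$ if there are none.

The function $h$ is weakly decreasing, so the squares $(y,x)$ with $1\le y<h(x)$ form a Young diagram $F$. The permutation $\pi$ contains $\langle A,\Pi,B\rangle$ exactly when it has an occurrence of $A$ whose rows and columns meet only inside $F$. Call the entries lying in $F$ *shaded*.

We claim that, if $h(x)>0$, some occurrence attaining $h(x)$ has no shaded entry. Choose one, $vw$, with $w$ starting as far to the right as possible, and with $w$ empty if $B=\mathcal S_0$.

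An entry of $v$ in position $x'$ is at least $h(x)\ge h(x')$, so it is not shaded. Suppose that an entry of $w$ in position $x'$ is shaded. Then $h(x')>0$, so there is an occurrence $w'$ of $B$ to the right of $x'$ whose entries are less than $h(x')\le h(x)$. The occurrence $vw'$ also attains $h(x)$, contrary to the choice of $w$. This proves the claim.

Let $\pi'$ be obtained by rearranging the shaded values among the shaded positions so that they remain in $F$. Let $h'$ be its associated function. The claim gives $h'\ge h$. All the rearranged entries are therefore shaded in $\pi'$ as well. Applying the claim to $\pi'$ now gives $h'\le h$.

Thus $F$ is unchanged, and these rearrangements partition $\mathcal S_n$ into classes that do not depend on $A$. Delete from $F$ the rows and columns of the unshaded entries. Each class becomes the set of transversals of a Young diagram, and avoiding $\langle A,\Pi,B\rangle$ becomes avoiding $A$. Since $A\sim_sA'$, each class has the same number of avoiders for $A$ as for $A'$. ∎

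### 2.5. Elements incomparable to the block

*Proof of Theorem 1.7.* Let $\pi\in\mathcal S_n$ and $i\in[n]$. A *left support of level $i$* is an occurrence of the restriction of $p$ to $\{1,\dots,z-1\}$ in which every element below $z$ is represented by an entry less than $i$. Let $l_i$ be the least possible last position of such a support. We put $l_i=0$ if $z=1$, and $l_i=\infty$ if there is no support.

Define right supports symmetrically, and let $r_i$ be the greatest possible first position of one. Here $r_i=n+1$ if $z=k$, and $r_i=-\infty$ if there is none.

The numbers $l_i$ weakly decrease and the numbers $r_i$ weakly increase. Hence the intervals
$$W_i=\{c\in[n]:l_i<c<r_i\}$$
are nested. By (b) and the maximality of $z$, the permutation $\pi$ contains $p[z\leftarrow\Pi]$ exactly when some occurrence of $\Pi$, with least entry $i$ say, has all its positions in $W_i$.

Call the entry $i$ *inner* if its position belongs to $W_i$. Let $\pi'$ be obtained by rearranging the inner values among the inner positions so that each inner value $i$ remains in $W_i$. We show that the numbers $l'_i$ associated with $\pi'$ equal $l_i$.

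Let $c\le l_i$ be an inner position, and let $j$ be either $\pi_c$ or $\pi'_c$. Then $l_j<c\le l_i$, so $j>i$. Thus, in the positions up to $l_i$, the permutations $\pi$ and $\pi'$ differ only where both have entries greater than $i$.

By (a), an entry greater than $i$ in a left support of level $i$ represents a maximal element of $p$. Its only constraint is to exceed certain entries that are less than $i$, and any other value greater than $i$ does so too. Therefore a set of positions not exceeding $l_i$ carries a left support of level $i$ in $\pi$ if and only if it does in $\pi'$. This proves $l'_i=l_i$. The same argument gives $r'_i=r_i$.

Consequently, the rearrangements partition $\mathcal S_n$ into classes that do not depend on $\Pi$. Restrict the intervals $W_i$ to the inner values and inner positions. Each class becomes the set of transversals of a stack polyomino $M$, possibly empty.

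An occurrence of $\Pi$ with least entry $i$ and with all its positions in $W_i$ consists of inner entries. The class therefore contains exactly $s_M(\Pi)$ permutations avoiding $p[z\leftarrow\Pi]$. Summing over the classes proves the theorem. ∎

### 2.6. The equivalence on Young diagrams

*Proof of Theorem 1.8.* Put $q=a+b$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a Young diagram that has a transversal. Given a transversal, let $\tau_i$ be the pattern formed by the entries that are at most $i$ and lie in the first $\lambda_i$ columns.

We have $\tau_1=1$. For $i>1$, the pattern $\tau_i$ arises from $\tau_{i-1}$ by deleting the last $\lambda_{i-1}-\lambda_i$ entries and inserting a new largest entry. The insertion position records which vacant column is chosen in row $i$ when the rows are filled from the last to the first. Hence transversals correspond bijectively to sequences of such insertions, starting from the empty word.

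Suppose that the word just before an insertion has length $m$. Let $\ell$ be the length of its shortest prefix containing $A$, with $\ell=\infty$ if there is none. The new entry is the largest entry of an occurrence of $\langle A+\mathcal S_a,1,\mathcal S_b\rangle$ exactly when its gap $c$ satisfies
$$\ell+a\le c\le m-b.$$
The transversal avoids this set exactly when no insertion uses such a gap. All gaps $c<\ell$ are therefore allowed. If $\ell\le m$, then exactly $\min(q,m-\ell+1)$ of the gaps $c\ge\ell$ are allowed.

Define the *state* of the word to be its length together with the pattern of its shortest prefix containing $A$. If the word avoids $A$, record its whole pattern instead. The state changes as follows.

- After deletion of the last entry, the new state is determined by the old state.
- After insertion into a gap $c<\ell$, it is determined by the old state and $c$.
- After insertion into a gap $c\ge\ell$, the recorded prefix is unchanged and the length increases by one, whatever the value of $c$.

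The number of allowed steps from one state to another thus depends on $a$ and $b$ only through $q$. The same is then true of the number of allowed sequences, which is the number of avoiding transversals of $\lambda$. ∎
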